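\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\CC{{\mathcal C}}
\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\sphere{\widehat{\mathbb{C}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Implies}{$\Rightarrow$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Low rank perturbations of normal matrices]{Interlacing along algebraic curves and low rank perturbations of normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Normal matrix, low rank perturbation, interlacing, marriage lemma, real algebraic curve}
\subjclass{15A18, 15A42, 47A55, 14P25}

\begin{document}

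\begin{abstract}
We show that two multisets in the plane are the spectra of normal matrices $A,B$ with $\rank(A-B)\le r$ if and only if they interlace along a real algebraic curve of bidegree at most $(r,r)$. As a consequence, the eigenvalues can be paired so that the sum of the spherical distances is at most $\pi r$, which is sharp. They can also be paired so that the sum of the Euclidean distances is at most $Cr\|A-B\|_1$, with $C$ an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

How can a perturbation of rank at most $r$ change a spectrum? For Hermitian matrices the answer is classical. By Weyl's interlacing inequalities, the number of eigenvalues in an interval changes by at most $r$, and Thompson~\cite{Th} showed that there is no other restriction. For normal matrices only special cases have been understood. If the difference has rank one, the eigenvalues that move lie on a line or a circle; see Ionascu~\cite{I}. Glebsky and Rivera~\cite{GR} proved that for any $r$ the number of eigenvalues in a disc changes by at most $r$. They also showed that this condition is sufficient for collinear or concyclic spectra, leaving the general normal case open.

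We solve this problem for all $r$ and all spectra. The lines and circles of the rank one case have to be replaced by curves $\Gamma=\{z:p(z,\bar z)=0\}$, where $p$ has degree at most $r$ in each variable. Two spectra can occur if and only if, for some such curve, their numbers of points in any region differ by at most half the number of times the boundary of the region meets $\Gamma$. The disc condition follows from this, but is much weaker.

The solution has consequences for spectral variation. The eigenvalues of normal matrices $A,B$ can be matched with an error controlled by $A-B$, independently of the size $n$, in the Hilbert--Schmidt norm~\cite{HW} and in the operator norm~\cite{BDM}. See~\cite{Bh} for background, and~\cite{Ta} for a recent bound on the largest displacement that takes the rank into account. For the trace norm, Kantorovich duality and the weak type estimate of~\cite{CSZ} give a constant of order $\log n$. We obtain a constant that depends only on the rank, and hence such a constant for every unitarily invariant norm. We do not decide whether the dependence on the rank can be removed.

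Our use of window inequalities with the marriage lemma follows Timotin's work on equivalence after extension~\cite{Ti}, which builds on Fillmore and Williams~\cite{FW}. There, inequalities between the dimensions attached to spectral windows are converted by the marriage lemma into a matching, and the superfluous direct summands are dealt with afterwards. In our case the windows are plane regions, and the matching runs along a curve that has to be found first. This curve is a relative of Liv\v sic's discriminant curve~\cite{LKMV}. The construction of matrices from a curve is a variant of the residue method used for determinantal representations and for de Branges spaces on real Riemann surfaces~\cite{V, AV}.

Section~\ref{se:prelim} contains the definitions and a cancellation lemma. The combinatorial part of the argument is isolated in Section~\ref{se:comb}, and the curve is produced in Section~\ref{se:windows}. The characterization is Theorem~\ref{th:main} in Section~\ref{se:main}. The estimates for the distance between spectra are Theorems~\ref{th:sphere} and~\ref{th:trace} in Section~\ref{se:distance}.

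\section{Preliminaries}\label{se:prelim}

Matrices are complex. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Spectra are counted with multiplicity, and a finite multiset $\alpha$ is identified with its counting measure; thus $\alpha(S)$ is the number of its points in $S$. The Riemann sphere $\sphere$ carries the metric $2|dz|/(1+|z|^2)$, with distance $\sigma$. Lines, completed by $\infty$, are regarded as circles.

Call $q\in\bbC[z,w]$ \emph{Hermitian} if it equals $q^*(z,w):=\overline{q(\bar w,\bar z)}$. Suppose $q$ is Hermitian and irreducible, and that $Z_q=\{z\in\bbC:q(z,\bar z)=0\}$ is infinite. Then $q$ has the same degree $d\ge1$ in each variable. Let $\CC$ be the compact connected Riemann surface of the curve $q=0$. The coordinate $z$ defines on $\CC$ a meromorphic function $\zeta$ of degree $d$, and the map $(z,w)\mapsto(\bar w,\bar z)$ lifts to an antiholomorphic involution $\tau$. The fixed set $\CC_\bbR$ of $\tau$ is a finite disjoint union of analytic closed curves, called \emph{ovals}. We say that $\zeta(\CC_\bbR)\subset\sphere$ is an \emph{irreducible curve of order $d$}.

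This curve is contained in $Z_q\cup\{\infty\}$ and omits only finitely many of its points, and $\zeta$ is one-to-one on $\CC_\bbR$ outside a finite set. Distinct irreducible curves have finite intersection. M\"obius maps preserve the order, and the irreducible curves of order one are the circles.

A \emph{curve} is a finite list $\Gamma=(\Gamma_1,\dots,\Gamma_m)$ of irreducible curves, with repetitions allowed. Its order, its length, and the number $\#(\Gamma\cap K)$ of its points in a set $K$ are obtained by adding the corresponding quantities for the $\Gamma_j$.

\begin{lemma}\label{le:length}
Suppose $\Gamma$ has order at most $r$.
\begin{itemize}
\item[(i)] If $K$ is a circle different from all the $\Gamma_j$, then $\#(\Gamma\cap K)\le 2r$.
\item[(ii)] The spherical length of $\Gamma$ is at most $2\pi r$. The Euclidean length of its part in a disc of radius $R$ is at most $2\pi rR$.
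\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply a M\"obius map that sends $K$ to the real line and a point of $K\setminus\Gamma$ to $\infty$. If $\Gamma_j$ is defined by $q_j$ and has order $d_j$, then $q_j(x,x)$ is a nonzero polynomial of degree at most $2d_j$.

By Crofton's formula, spherical length is $\pi$ times the mean number of intersections with a great circle. This gives the first assertion of (ii). For the second, rescale to the unit disc, where the spherical metric dominates the Euclidean one.
\end{proof}

A \emph{window} is a compact subsurface of $\sphere$ bounded by finitely many disjoint Jordan curves.

\begin{definition}\label{de:interlace}
Two multisets $\alpha,\beta$ of $n$ complex numbers \emph{interlace along} the curve $\Gamma$ if there is a finite set $E\subset\sphere$, containing $\infty$ and the points of $\alpha$ and $\beta$, such that
\begin{equation}\label{eq:window}
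|\alpha(S)-\beta(S)|\le\tfrac12\,\#(\Gamma\cap\partial S)
\end{equation}
for every window $S$ with $\partial S\cap E=\emptyset$.
\end{definition}

Taking for $S$ a small disc, we see that $\Gamma$ passes through every point at which $\alpha$ and $\beta$ have different multiplicities.

The next lemma removes a common eigenvalue by means of a Schur complement. The formula is Redheffer's feedback connection~\cite{Re}.

\begin{lemma}\label{le:cancel}
Let $A,B$ be $n\times n$ matrices and $\lambda\in\bbC$. If $u(A\oplus\lambda)-(B\oplus\lambda)u$ has rank at most $r$ for some unitary $u$, then $u'A-Bu'$ has rank at most $r$ for some unitary $u'$.
\end{lemma}

\begin{proof}
Write $u=\left(\begin{smallmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{smallmatrix}\right)$ on $\bbC^n\oplus\bbC$, choose $c\ne u_{22}$ with $|c|=1$, and put
\[
u'=u_{11}+u_{12}(c-u_{22})^{-1}u_{21}.
\]
For $x\in\bbC^n$, the equation $u(x\oplus t)=y\oplus ct$ has exactly one solution, namely $t=(c-u_{22})^{-1}u_{21}x$ and $y=u'x$. Comparing norms shows that $u'$ is unitary.

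For $x$ in a subspace of codimension at most $r$, the vector $x\oplus t$ is annihilated by $u(A\oplus\lambda)-(B\oplus\lambda)u$. For these $x$ we have $u(Ax\oplus\lambda t)=Bu'x\oplus c\lambda t$, and uniqueness gives $u'Ax=Bu'x$.
\end{proof}

\section{A combinatorial lemma}\label{se:comb}

This section involves neither matrices nor curves. Graphs are finite and may have loops and multiple edges; a loop adds $2$ to the degree of its vertex. For a set $W$ of vertices, $e(W)$ is the number of edges with exactly one end in $W$. The first part of the lemma is a case of Hakimi's orientation theorem~\cite{Ha}.

\begin{lemma}\label{le:comb}
Suppose all vertices of a graph have even degree. Let $\rho$ be an integer-valued function on the vertices such that $|\sum_{v\in W}\rho(v)|\le e(W)/2$ for all $W$.
\begin{enumerate}
\item The edges can be oriented so that, at each vertex $v$, the in-degree minus the out-degree equals $2\rho(v)$.
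\item The edges can be divided into two classes, each of which contains a family of edge-disjoint paths with the following property: at each vertex $v$, exactly $\max(-\rho(v),0)$ of the paths start and exactly $\max(\rho(v),0)$ end.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Attach to each vertex $v$ a number $\frac12\deg v+\rho(v)$ of slots. This is a nonnegative integer, by the hypothesis for $W=\{v\}$. The hypothesis for the set of all vertices gives $\sum\rho(v)=0$, so there are as many slots as edges.

An edge is allowed to occupy any slot attached to one of its ends. Let $F$ be a set of edges, $W$ the set of their ends, and $i(W)$ the number of edges with both ends in $W$. The number of slots available to $F$ is
\[
\sum_{v\in W}\big(\tfrac12\deg v+\rho(v)\big)=i(W)+\tfrac12e(W)+\sum_{v\in W}\rho(v)\ge i(W)\ge\#F.
\]
By Hall's marriage lemma there is an injection, hence a bijection, from edges to allowed slots. Direct each edge towards the vertex that carries its slot.

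(2) Keep this orientation, and compare it with a second one obtained by applying (1) to the function $0$. Let $J_+$ and $J_-$ be the sets of edges on which the two agree and disagree, respectively. Let $\partial_\pm(v)$ be the in-degree minus the out-degree of $v$ in $J_\pm$, for the first orientation. Then $\partial_++\partial_-=2\rho$ and $\partial_+-\partial_-=0$, so $\partial_+=\partial_-=\rho$.

In either class, start from a vertex where $\rho<0$ and follow unused directed edges. One cannot get stuck before reaching a vertex where $\rho>0$. Delete the edges used, adjust $\rho$ at the two ends, and repeat.
\end{proof}

\section{Counting eigenvalues in windows}\label{se:windows}

In this section $A,B$ are normal $n\times n$ matrices with spectra $\alpha,\beta$, and $X=B-A$. If $z\in\bbC$ is an eigenvalue of neither, we define the unitary matrices
\[
U_A(z)=(A-z)(A^*-\bar z)^{-1},\quad U_B(z)=(B-z)(B^*-\bar z)^{-1},\quad U(z)=U_B(z)^{-1}U_A(z).
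\]

\begin{lemma}\label{le:U}
\begin{itemize}
\item[(i)] If the boundary of a window $S$ avoids $\infty$ and the eigenvalues, then the increment of $\arg\det U(z)$ along $\partial S$ is $4\pi(\alpha(S)-\beta(S))$.
\item[(ii)] We have $U(z)-I=(B-z)^{-1}L(z,\bar z)(A^*-\bar z)^{-1}$, where
\[
L(z,w)=X^*(A-z)-X(A^*-w).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The rational function $\Delta(z)=\det(A-z)/\det(B-z)$ equals $1$ at $\infty$, and $\det U=\Delta/\overline\Delta$. So (i) is the argument principle.

Since $B$ is normal, $U(z)=(B-z)^{-1}(B^*-\bar z)(A-z)(A^*-\bar z)^{-1}$. Since $A$ is normal,
\[
(B^*-w)(A-z)-(B-z)(A^*-w)=L(z,w).
\]
These two identities give (ii).
\end{proof}

Part (ii) shows that the multiplicity of $1$ as an eigenvalue of $U(z)$ is governed by a linear pencil whose variable coefficients are $X$ and $X^*$. This is the source of the curve.

\begin{lemma}\label{le:necessary}
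If $\rank X\le r$, then $\alpha$ and $\beta$ interlace along a curve of order at most $r$.
\end{lemma}

\begin{proof}
We may assume $X\ne0$. Let $s\ge1$ be the maximum of $\rank L(z,w)$ on $\bbC^2$, and let $p(z,w)\not\equiv0$ be a minor of $L$ of size $s$. The coefficients of $z$ and $w$ in $L$ have rank at most $r$. Therefore $p$ has degree at most $r$ in each variable.

Consider an irreducible factor $q$ of $p$, of multiplicity $k_q$, with infinitely many zeros of the form $(z,\bar z)$. These are also zeros of $q^*$, so $q^*$ is proportional to $q$, and after rescaling $q$ is Hermitian. It defines an irreducible curve $\Gamma_q$. Let $\Gamma$ be the list in which each such $\Gamma_q$ occurs $k_q$ times. Its order is at most $\deg_zp\le r$.

Choose a finite set $E$, containing $\infty$ and the eigenvalues, so that the following holds for $z\notin E$. If $p(z,\bar z)=0$, then exactly one irreducible factor $q$ vanishes at $(z,\bar z)$, its gradient there is nonzero, and $z$ lies on the member $\Gamma_q$ of $\Gamma$.

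For $z\notin E$ put $\kappa(z)=s-\rank L(z,\bar z)$. The submatrix that defines $p$ has a kernel of dimension at least $\kappa(z)$ at $(z,\bar z)$, so $p$ vanishes there to order at least $\kappa(z)$. Hence
\begin{equation}\label{eq:kappa}
\kappa(z)\le\#(\Gamma\cap\{z\}),\qquad z\notin E.
\end{equation}
By Lemma~\ref{le:U}(ii), the eigenvalue $1$ of $U(z)$ has multiplicity $n-s+\kappa(z)$.

Now let $S$ be a window with $\partial S\cap E=\emptyset$. In proving~\eqref{eq:window} we may assume that $\Gamma\cap\partial S$ is finite. Write the eigenvalues of $U(z)$ as $e^{i\phi_j(z)}$ with $0\le\phi_j(z)<2\pi$, and put $h(z)=\sum_j\phi_j(z)$. This is a single-valued determination of $\arg\det U(z)$. On an arc of $\partial S$ where $\kappa=0$, the eigenvalue $1$ has constant multiplicity, and so $h$ is continuous.

Suppose $z_0\in\partial S$ and $\kappa(z_0)>0$. As $z\to z_0$ from one side along $\partial S$, exactly $\kappa(z_0)$ eigenvalues different from $1$ tend to $1$. Each of them contributes $0$ or $2\pi$ to the limit of $h$. Thus both one-sided limits of $h$ exist and belong to $h(z_0)+2\pi\{0,\dots,\kappa(z_0)\}$, and the jump at $z_0$ has modulus at most $2\pi\kappa(z_0)$.

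The increment of $\arg\det U$ along $\partial S$ is the negative of the sum of these jumps. By Lemma~\ref{le:U}(i) and~\eqref{eq:kappa},
\[
4\pi|\alpha(S)-\beta(S)|\le2\pi\sum_{z\in\partial S}\kappa(z)\le2\pi\,\#(\Gamma\cap\partial S).\qedhere
\]
\end{proof}

\section{Normal matrices with prescribed spectra}\label{se:main}

We now prove the converse of Lemma~\ref{le:necessary}. In the first two lemmas, $\CC$ is a compact connected Riemann surface of genus $g$ with an antiholomorphic involution $\tau$. The sets $P,Q\subset\CC_\bbR$ are disjoint, finite and nonempty, and their points alternate on every oval that meets $P\cup Q$. In particular they have the same cardinality $m$. We also regard them as divisors.

For meromorphic functions and differentials put $f^\sharp=\overline{f\circ\tau}$ and $\omega^\sharp=\overline{\tau^*\omega}$. Those fixed by $\sharp$ are called \emph{real}. As usual, $\mathcal L(D)$ is the space of meromorphic functions $f$ with $(f)\ge-D$, and $\ell(D)$ is its dimension. The first lemma is a form of a theorem of Witt~\cite{W}.

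\begin{lemma}\label{le:differential}
There is a real meromorphic differential $\omega$ that has simple poles at the points of $P\cup Q$, with positive residues on $P$ and negative residues on $Q$, and has no other zeros or poles on $\CC_\bbR$.
\end{lemma}

\begin{proof}
Consider the real line bundle over $\CC_\bbR$ whose local sections are the real differentials with at most simple poles on $P\cup Q$. Parametrize an oval by $\theta\in\bbR/2\pi\bbZ$, and let $\theta_1<\dots<\theta_{2k}$ correspond to the points of $P\cup Q$ on it, where $k\ge0$. Then
\[
\pm\,d\theta\Big/\prod_{i=1}^{2k}\sin\frac{\theta-\theta_i}{2}
\]
is a nowhere vanishing section over this oval, and its residues alternate in sign. Choosing the sign on each oval, we get a continuous nowhere vanishing section $\eta$ whose residues have the required signs.

Fix $a\notin\CC_\bbR$ and allow poles of sufficiently high order at $a$ and $\tau a$. Apply the Riemann--Roch theorem and take real and imaginary parts with respect to $\sharp$. This shows, first, that the real meromorphic functions without poles on $\CC_\bbR$ separate its points. By the Stone--Weierstrass theorem, they are dense in the real continuous functions on $\CC_\bbR$. It shows, second, that there are real meromorphic differentials $\omega_1,\dots,\omega_N$ which define sections of our bundle with no common zero.

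Write $\omega_i=g_i\eta$ on $\CC_\bbR$. Choose real meromorphic functions $f_i$ that are uniformly close on $\CC_\bbR$ to $g_i/\sum_lg_l^2$. Then $\omega=\sum f_i\omega_i$ is the product of $\eta$ and a positive continuous function.
\end{proof}

\begin{lemma}\label{le:construction}
Let $\zeta$ be a meromorphic function of degree $d$ on $\CC$, finite on $P\cup Q$. Put $A=\operatorname{diag}(\zeta(p))_{p\in P}$ and $B=\operatorname{diag}(\zeta(q))_{q\in Q}$. Then $\rank(uA-Bu)\le d$ for some unitary $u$.
\end{lemma}

\begin{proof}
Take $\omega$ as in Lemma~\ref{le:differential}. Its zeros and poles outside $\CC_\bbR$ occur in conjugate pairs. So its divisor is
\[
K=D+\tau D-P-Q,
\]
with $D$ supported outside $\CC_\bbR$. Since $\deg K=2g-2$, we have $\deg D=g-1+m$. For $f\in\mathcal L(D)$ define
\[
e_Pf=\big(|\res_p\omega|^{1/2}f(p)\big)_{p\in P},\qquad e_Qf=\big(|\res_q\omega|^{1/2}f(q)\big)_{q\in Q}.
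\]
The differential $ff^\sharp\omega$ has at most simple poles on $P\cup Q$ and no other poles, and $ff^\sharp=|f|^2$ on $\CC_\bbR$. The residue theorem therefore gives
\begin{equation}\label{eq:isometry}
\|e_Pf\|=\|e_Qf\|.
\end{equation}
In particular $\ker e_P=\mathcal L(D-P-Q)$. The map $\sharp$ is an antilinear bijection from this space onto $\mathcal L(\tau D-P-Q)=\mathcal L(K-D)$. By the Riemann--Roch theorem,
\[
\rank e_P=\ell(D)-\ell(K-D)=\deg D-g+1=m.
\]
Thus $e_P$ is onto, and by~\eqref{eq:isometry} the formula $ue_P=e_Q$ defines a unitary $u$.

Let $D_\infty$ be the polar divisor of $\zeta$. The subspace $\mathcal L(D-D_\infty)$ has codimension at most $d$ in $\mathcal L(D)$. For $f$ in this subspace we have $\zeta f\in\mathcal L(D)$, whence
\[
uAe_Pf=ue_P(\zeta f)=e_Q(\zeta f)=Be_Qf=Bue_Pf.
\]
So $uA-Bu$ vanishes on a subspace of codimension at most $d$.
\end{proof}

To apply these lemmas we have to pass from the inequalities~\eqref{eq:window} to alternating sets on the ovals. Suppose $\alpha,\beta$ interlace along $\Gamma=(\Gamma_1,\dots,\Gamma_m)$. Write $\Gamma_j=\zeta_j(\CC_{j,\bbR})$, with $\zeta_j$ of degree $d_j$.

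Enlarge the set $E$ of Definition~\ref{de:interlace} to a finite set $V$ with three properties: $V$ contains all intersection points of distinct members of $\Gamma$; each $\zeta_j$ is one-to-one on $\CC_{j,\bbR}\setminus\zeta_j^{-1}(V)$; and $\zeta_j^{-1}(V)$ meets every oval. The points of $\zeta_j^{-1}(V)$ cut the ovals into arcs. Let $G$ be the graph with vertex set $V$ that has one edge for each of these arcs, for $j=1,\dots,m$.

\begin{lemma}\label{le:graph}
The graph $G$ and the function $\rho(v)=\beta(\{v\})-\alpha(\{v\})$ satisfy the hypotheses of Lemma~\ref{le:comb}.
\end{lemma}

\begin{proof}
Each point of an oval above $v$ contributes $2$ to the degree of $v$, so all degrees are even.

In the sphere, two edges either coincide or meet only at vertices, and their union is semialgebraic. Given $W\subset V$, let $S$ be a thin regular neighbourhood of the union of $W$ and the edges with both ends in $W$. Then $S$ is a window with $S\cap V=W$ and $\partial S\cap V=\emptyset$. Its boundary crosses once each edge that has exactly one end in $W$, and meets no other edge. So $\#(\Gamma\cap\partial S)=e(W)$, and~\eqref{eq:window} is the required inequality.
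\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\alpha,\beta$ be multisets of $n$ complex numbers, and let $r\ge0$ be an integer. The following are equivalent:
\begin{itemize}
\item[(i)] There are normal matrices $A,B$ with spectra $\alpha,\beta$ and $\rank(A-B)\le r$.
\item[(ii)] For some finite multiset $\gamma$, there are normal matrices with spectra $\alpha+\gamma$ and $\beta+\gamma$ whose difference has rank at most $r$.
\item[(iii)] $\alpha$ and $\beta$ interlace along a curve of order at most $r$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)\Implies(ii) is trivial, and (ii)\Implies(i) follows by diagonalizing and applying Lemma~\ref{le:cancel} to one point of $\gamma$ at a time. The implication (i)\Implies(iii) is Lemma~\ref{le:necessary}.

Assume (iii), and choose $z_0\notin\Gamma\cup E$. The map $z\mapsto(z-z_0)^{-1}$ preserves (iii). It also leaves (i) unchanged, since it preserves normality and
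\[
(A-z_0)^{-1}-(B-z_0)^{-1}=(A-z_0)^{-1}(B-A)(B-z_0)^{-1}.
\]
So we may assume that $\infty\notin\Gamma$, and it is enough to prove (ii).

Orient the edges of $G$ as in Lemma~\ref{le:comb}(1). This orients all the arcs of the ovals. Let $P_j\subset\CC_{j,\bbR}$ consist of the points where both adjacent arc ends point away, and $Q_j$ of those where both point towards. These points alternate on each oval. A point of $Q_j$ contributes $2$ to the in-degree minus the out-degree of its image, a point of $P_j$ contributes $-2$, and all other points contribute $0$. Hence the multisets $\alpha'=\sum_j\zeta_j(P_j)$ and $\beta'=\sum_j\zeta_j(Q_j)$ satisfy
\[
\beta'-\alpha'=\beta-\alpha.
\]

Apply Lemma~\ref{le:construction} for each $j$ with $P_j\ne\emptyset$, and take direct sums. We obtain normal matrices with spectra $\alpha',\beta'$ whose difference has rank at most $\sum d_j\le r$. Adjoin to both a diagonal matrix with spectrum $\alpha$. The spectra become $\alpha+\alpha'$ and $\alpha+\beta'=\beta+\alpha'$, which proves (ii).
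\end{proof}

\section{The distance between the spectra}\label{se:distance}

Throughout this section $A,B$ are normal $n\times n$ matrices with spectra $\alpha=(\lambda_i)$ and $\beta=(\mu_i)$, and $X=B-A$ has rank at most $r$. We let $\Gamma$ be the curve given by Lemma~\ref{le:necessary}, and $G$ its graph.

The case $k=1$ of the following corollary is the inequality of~\cite{GR}. The case of a quadrant shows that the distribution functions of the two normalized spectral measures differ by at most $2r/n$.

\begin{corollary}\label{co:discs}
If $S$ is an intersection of $k$ closed discs or half-planes, then $|\alpha(S)-\beta(S)|\le kr$.
\end{corollary}

\begin{proof}
Replace each of the $k$ sets by a disc that contains the same eigenvalues, choosing the boundary circles in general position. Then apply~\eqref{eq:window} and Lemma~\ref{le:length}(i).
\end{proof}

\begin{theorem}\label{th:sphere}
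There is a permutation $\varpi$ such that
\[
\sum_{i=1}^n\sigma(\lambda_i,\mu_{\varpi(i)})\le\pi r.
\]
If both spectra lie in a disc of radius $R$, there is a permutation $\varpi$ such that $\sum_i|\lambda_i-\mu_{\varpi(i)}|\le\pi rR$. The constant $\pi$ is best possible in both inequalities.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:length}(ii), one of the two classes of edges in Lemma~\ref{le:comb}(2) has spherical length at most $\pi r$. Pair the common eigenvalues with themselves, and pair the others by the paths in that class. This proves the first inequality. The second follows after rescaling to the unit disc, in which $|z-z'|\le\sigma(z,z')$.

The first inequality is an equality for $A=I_r$ and $B=-I_r$. For the second, let $A$ be the cyclic shift on $\bbC^n$, and obtain $B$ by changing the sign of one nonzero entry. The spectra consist of the $n$th roots of $1$ and of $-1$. Every pairing costs at least $2n\sin(\pi/2n)$, which tends to $\pi$. Direct sums give the same conclusion for every $r$.
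\end{proof}

To replace $R$ by the size of the perturbation, we show that $U(z)$ stays near the identity outside a small family of discs. Let $E_A,E_B$ be the spectral measures, and define
\[
\nu(S)=\Tr\big(E_A(S)|X|\big)+\Tr\big(E_B(S)|X^*|\big).
\]
This is a positive measure with finite support and total mass $2\|X\|_1$. We write $D(z,t)$ for the closed disc with centre $z$ and radius $t$.

\begin{lemma}\label{le:light}
Suppose $z$ is not an eigenvalue of $A$ or $B$, and $\nu(D(z,t))\le t/48$ for all $t>0$. Then $\|U(z)-I\|<1$.
\end{lemma}

\begin{proof}
For $k\in\bbZ$, let $E_k$ and $F_k$ be the spectral projections of $A$ and $B$ for the annulus $D(z,2^k)\setminus D(z,2^{k-1})$. The polar decomposition gives $X=|X^*|^{1/2}Y|X|^{1/2}$ with $\|Y\|\le1$. Hence
\[
\|F_lXE_k\|_2\le\big\|F_l|X^*|^{1/2}\big\|_2\,\big\||X|^{1/2}E_k\big\|_2\le\tfrac1{48}\,2^{(k+l)/2}.
\]
If $Ae=\lambda e$ and $Bf=\mu f$, then $\langle Xe,f\rangle=(\mu-\lambda)\langle e,f\rangle$ and
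\[
\langle(U_B(z)-U_A(z))e,f\rangle=\Big(\frac{\mu-z}{\bar\mu-\bar z}-\frac{\lambda-z}{\bar\lambda-\bar z}\Big)\langle e,f\rangle .
\]
For nonzero $a,b$ we have $|a/\bar a-b/\bar b|\le4|a-b|/\max(|a|,|b|)$. Comparing entries in orthonormal eigenbases, we get
\[
\|F_l(U_B(z)-U_A(z))E_k\|_2\le8\cdot2^{-\max(k,l)}\|F_lXE_k\|_2\le\tfrac16\,2^{-|k-l|/2}.
\]
Since $\sum_{j\in\bbZ}2^{-|j|/2}=3+2\sqrt2<6$, the Schur test gives $\|U_B(z)-U_A(z)\|<1$.
\end{proof}

\begin{theorem}\label{th:trace}
There is a permutation $\varpi$ such that
\[
\sum_{i=1}^n|\lambda_i-\mu_{\varpi(i)}|\le5500\,r\,\|A-B\|_1 .
\]
\end{theorem}

\begin{proof}
We may assume $X\ne0$. Apply the Vitali covering lemma to the discs $D(z,t)$ with $\nu(D(z,t))>t/48$. It gives a disjoint subfamily whose fivefold enlargements cover them all. This subfamily is finite, since each member contains an atom of $\nu$, and the sum of its radii is at most $96\|X\|_1$. So the enlarged discs have total radius at most $480\|X\|_1$. Add to them very small discs around the eigenvalues.

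Two intersecting discs lie in one disc whose radius is the sum of their radii. Merge the discs in this way until they are disjoint, and then enlarge them slightly. We obtain disjoint closed discs of total radius at most $500\|X\|_1$ that contain all the eigenvalues. We may arrange that their boundary circles avoid the vertices of $G$ and are not members of $\Gamma$. Every point of these circles satisfies the hypotheses of Lemma~\ref{le:light}.

Let $D$ be one of these discs, of radius $R$. On $\partial D$ the matrix $U(z)$ has a continuous logarithm. By Lemma~\ref{le:U}(i), it follows that $\alpha(D)=\beta(D)$.

Pair the common eigenvalues with themselves, and fix one of the two families of paths from Lemma~\ref{le:comb}(2). The paths that stay in $D$ pair some of the remaining eigenvalues in $D$. By Lemma~\ref{le:length}(ii), this costs at most $2\pi rR$. Every other path that starts in $D$ uses an edge meeting $\partial D$, so by Lemma~\ref{le:length}(i) there are at most $2r$ such paths. Thus at most $2r$ eigenvalues of $A$ in $D$ are still unpaired, and equally many of $B$. Pair these arbitrarily, at a cost of at most $2R$ each.

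The total cost in $D$ is at most $(2\pi+4)rR\le11rR$. Summing over the discs completes the proof.
\end{proof}

A unitarily invariant norm that equals $1$ on rank one projections lies between $\|\cdot\|$ and $\|\cdot\|_1$. Since $\|X\|_1\le r\|X\|$, we obtain the following.

\begin{corollary}\label{co:ui}
There is a permutation $\varpi$ such that, for every unitarily invariant norm $N$,
\[
N\big(\operatorname{diag}(\lambda_i-\mu_{\varpi(i)})\big)\le5500\,r^2\,N(A-B).
\]
\end{corollary}

\section{Final remarks}

Theorem~\ref{th:main} contains the two known cases. For $r=1$ it says that, after the common eigenvalues are removed, the spectra alternate on a circle or a line. If $\alpha,\beta$ are real and $|\alpha(J)-\beta(J)|\le r$ for all intervals $J$, then they interlace along $r$ copies of the real line. Together with Corollary~\ref{co:discs}, this shows that for real spectra the minimal rank is the one given by Thompson's theorem.

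In general the disc condition gives no upper bound for the minimal rank. Take $n$ points with no four on a circle or a line, and choose distinct $\lambda_i,\mu_i$ very close to the $i$th point. By compactness, a circle separates at most three of the pairs $\lambda_i,\mu_i$, so $|\alpha(D)-\beta(D)|\le3$ for every disc $D$.

On the other hand, the Hermitian polynomials of degree at most $r$ in each variable form a real vector space of dimension $(r+1)^2$. For a generic choice of the $2n$ points, no nonzero polynomial in this space vanishes at all of them unless $(r+1)^2>2n$. Any curve along which $\alpha$ and $\beta$ interlace passes through all of these points. Hence normal matrices with these spectra always satisfy $\rank(A-B)>\sqrt{2n}-1$.

It remains open whether Theorem~\ref{th:trace} holds without the factor $r$. In our proof this factor arises because the curve $\Gamma$ does not distinguish small singular values of $A-B$ from large ones.

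\end{document}
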